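# A variational formula for strong, weak and intermediate chaos in networks with time-delayed couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the master stability function of networks with a long coupling delay $\tau$ from the undelayed variational equation. Up to an error of order $(\ln\tau)/\tau$, it equals the growth rate along the best route that may skip time intervals of length $\tau$. The upper bound holds for every trajectory with bounded Jacobians, and the matching lower bound holds once the couplings carry a weak noise. We assume no uniform contraction, no mixing and no delay-independent statistics. The formula yields conditions for the known scalings of strong and weak chaos. We also show that the sign of the instantaneous Lyapunov exponent does not decide between them: there are deterministic systems in which it equals $-1$ while the maximum exponent scales as $\tau^{-\beta}$, for any $0\le\beta<1$.

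---

Lasers, electronic oscillators and neurons often exchange signals over times far longer than their internal time scales. How fast perturbations grow in such a network, and whether its units can synchronize, are both decided by the maximum Lyapunov exponent (LE) of a linear delay equation [1]. For steady states and periodic orbits, the large-delay behavior of this exponent is well understood [2].

For chaotic states, Heiligenthal *et al.* [3], building on work on maps [4], proposed a classification by the instantaneous LE $\lambda_0$, obtained by dropping the delayed term. The maximum LE $\lambda_{\rm m}$ should tend to $\lambda_0$ if $\lambda_0>0$ (strong chaos) and be of order $1/\tau$ if $\lambda_0<0$ (weak chaos). Their argument uses a uniform exponential bound on the undelayed propagator, together with the conjecture that the resulting constants do not depend on $\tau$. The classification was later tested in lasers and extended to several delays [5]. Simulations and a scalar stochastic model then showed that fluctuations matter, and gave $\lambda_{\rm m}\propto\tau^{-1/2}$ at $\lambda_0=0$ [6]. We know of no theorem for fluctuating matrix coefficients whose statistics depend on the delay, as they do on a chaotic attractor.

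In this letter we prove such a theorem. It replaces $\lambda_0$ by an optimal-route exponent $\Lambda$, which covers strong chaos, weak chaos and everything in between. We then derive conditions under which the rule of Ref. [3] is valid, and construct systems that violate each of its two halves.

The route expansion follows the directed-polymer picture of Lyapunov vectors [7]. For scalar white-noise coefficients, our optimization is Brownian last-passage percolation [8] on a helix. The role of $\Lambda$ resembles that of Vinograd's central exponent for ordinary differential equations, which Millionshchikov showed to be attained under small perturbations [9].

We consider identical units $x_i\in\mathbb R^n$ obeying

$$
dx_i=F[x_i(t)]\,dt+\sum_jG_{ij}\Big\{\sigma H[x_j(t-\tau)]\,dt+\varepsilon\,dZ[t,x_j(t-\tau)]\Big\}.\tag{1}
$$

The matrix $G$ is diagonalizable, with nonnegative entries and unit row sums. For $\varepsilon=0$, Eq. (1) is the model of Ref. [3]. The noise is common to all links:

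$$
dZ(t,x)=\sum_{l=1}^n\big[\cos x^l\,dU_l(t)+\sin x^l\,dV_l(t)\big],
$$

where $U_l,V_l$ are independent standard Brownian motions in $\mathbb R^n$. Linearizing around a synchronized trajectory $s(t)$ gives, for each eigenvalue $\gamma$ of $G$,

$$
d\xi=A(t)\,\xi(t)\,dt+\gamma\,[B(t)\,dt+\varepsilon\,dW(t)]\,\xi(t-\tau),\tag{2}
$$

with $A=DF[s(t)]$ and $B=\sigma DH[s(t-\tau)]$.

The matrix $dW$ has columns $-\sin s^l\,dU_l+\cos s^l\,dV_l$, with $s^l$ taken at $t-\tau$. The trajectory itself is driven by the orthogonal combinations $\cos s^l\,dU_l+\sin s^l\,dV_l$. By Lévy's characterization, all these are independent Brownian motions. Thus $s$ feels ordinary additive white noise, and $W$ is a standard matrix Brownian motion independent of $A$ and $B$. The same decoupling of value and gradient occurs in isotropic stochastic flows [10].

We assume $\tau\ge2$, $0\le\varepsilon\le1$, $0<|\gamma|\le1$, and

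$$
\|A(t)\|\le a,\qquad\|B(t)\|\le b
$$

for some $a,b\ge1$. For $\varepsilon>0$ we take these to be global bounds on the derivatives. The master stability function is

$$
\lambda(\gamma)=\limsup_{j\to\infty}\frac{\ln\|\xi_j\|}{j\tau},\qquad \|\xi_j\|^2=|\xi(j\tau)|^2+\int_{(j-1)\tau}^{j\tau}|\xi|^2dt,
$$

and $\lambda_{\rm m}=\lambda(1)$. For $\varepsilon=0$ we maximize over bounded initial histories. For $\varepsilon>0$ we fix any bounded history with $\xi(0)\ne0$, and statements hold almost surely.

Let $X(v,u)$ be the propagator of $\dot\xi=A(t)\xi$, so that $\lambda_0=\limsup t^{-1}\ln\|X(t,0)\|$. A *route* from $t_0$ to $t$ is a sequence of segments $[u_i,v_i]$, $i=0,\dots,k$, possibly of zero length, joined by $k$ jumps:

$$
u_0=t_0,\qquad u_{i+1}=v_i+\tau,\qquad v_k=t.
$$

For a reward $\kappa$ per jump and a reward $\mu\ge0$ per unit of segment length, define

$$
S_{\kappa,\mu}(t_0,t)=\max_{\rm routes}\Big\{k\kappa+\sum_{i=0}^k\big[\ln\|X(v_i,u_i)\|+\mu(v_i-u_i)\big]\Big\},
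$$

$$
\Lambda(\kappa,\mu)=\limsup_{t\to\infty}\frac{S_{\kappa,\mu}(0,t)}{t}.\tag{3}
$$

We write $\Lambda(\kappa)=\Lambda(\kappa,0)$ and $\Lambda=\Lambda(0)$. For example, let $n=1$ and let $A$ take the values $1$ and $-3$ on alternate intervals of length $\tau$. Then $\lambda_0=-1$, but $\Lambda=1/2$, because a route can skip every damped interval.

Our results are the following.

**Theorem 1.** *There is a constant $C$, depending only on $a,b,n$, such that*

$$
\lambda(\gamma)\le\Lambda(\ln|\gamma|)+\frac{\ln\tau+C}{\tau}\qquad(\varepsilon\ge0),\tag{4}
$$

$$
\lambda(\gamma)\ge\Lambda(\ln|\gamma|)-\frac{\frac12\ln\tau+2\ln(1/\varepsilon)+C}{\tau}\qquad(\varepsilon>0).\tag{5}
$$

In particular, $\lambda_{\rm m}=\Lambda+O(\tau^{-1}\ln\tau)$ even if $\varepsilon$ is as small as a fixed power of $1/\tau$. Here $\Lambda$ is evaluated along the actual trajectory, whose dependence on $\tau$, $\sigma$ and $\varepsilon$ is arbitrary.

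The logarithm in (4) is sharp. For $\dot\xi=\xi(t-\tau)$ one has $\Lambda=0$, while $\lambda_{\rm m}=e^{-\lambda_{\rm m}\tau}$ gives $\lambda_{\rm m}\tau\sim\ln\tau$. Some nondegeneracy is needed in (5), since $B=0$ and $\varepsilon=0$ give $\lambda_{\rm m}=\lambda_0$.

For stationary ergodic trajectories we denote averages by $\langle\cdot\rangle$.

**Theorem 2.** *Suppose that for some $p,\alpha>0$ and $M\ge1$, every fixed route satisfies*

$$
\Big\langle\prod_{i=0}^k\|X(v_i,u_i)\|^p\Big\rangle\le M^{k+1}e^{-\alpha\sum_i(v_i-u_i)}.\tag{6}
$$

*Then, with or without noise, $\lambda_{\rm m}\le C'/\tau$, where $C'$ depends only on $p,\alpha,M,a,b,n$.*

**Theorem 3.** *For each $\beta\in[0,1]$ there are $\tau$-independent functions $F,H$ such that, for $\varepsilon=0$, $\sigma=1$, all large $\tau$ and an open set of initial histories, the trajectory is bounded and*

$$
\lambda_0=-1,\qquad\lambda_{\rm m}\asymp\begin{cases}\tau^{-\beta},&\beta<1,\\ \tau^{-1}\ln\tau,&\beta=1.\end{cases}
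$$

*There is also a system with $\lambda_0\ge1$ and $\lambda_{\rm m}-\lambda_0\ge1$ for all large $\tau$. In all these systems $\lambda_{\rm m}=\Lambda+O(\tau^{-1}\ln\tau)$.*

The symbol $\asymp$ means that the ratio stays between two positive constants.

The proofs use three elementary facts. First, moving an end point of a segment by $\Delta$ changes $\ln\|X\|$ by at most $a|\Delta|$. Second, a route of duration $t$ has at most $t/\tau$ jumps, so

$$
0\le\Lambda(\kappa',\mu')-\Lambda(\kappa,\mu)\le\frac{\kappa'-\kappa}{\tau}+\mu'-\mu\tag{7}
$$

for $\kappa'\ge\kappa$ and $\mu'\ge\mu$. Third, cutting a route at $t_1$, and replacing any jump across $t_1$ by the flow, gives

$$
S(t_0,t)\le S(t_0,t_1)+S(t_1,t)+a\tau+|\kappa|.\tag{8}
$$

For stationary ergodic trajectories, Kingman's subadditive theorem [11] therefore shows that (3) is a nonrandom limit, equal to $\lim\langle S\rangle/t$.

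**Upper bound** ($\varepsilon\ge0$) — We condition on $A$ and $B$, and write $\mathbb E$ for the average over $W$. Fix $\mu>0$ and set

$$
c_\mu=\frac b\mu+\varepsilon\sqrt{\frac n{2\mu}},\qquad\kappa=\ln(|\gamma|c_\mu),\qquad h(t)=S_{\kappa,\mu}(0,t).
$$

Appending a jump and a segment to an optimal route shows that

$$
\|X(t,u)\|\,e^{h(u-\tau)}\le e^{h(t)-\kappa-\mu(t-u)},\qquad\tau\le u\le t.\tag{9}
$$

For $0\le u\le\tau$ we have $\|X(t,u)\|\le e^{a\tau+h(t)}$.

Let $m(t)=(\mathbb E|\xi(t)|^2)^{1/2}$. Variation of constants, Minkowski's inequality and the Itô isometry give

$$
\begin{aligned}
m(t)\le c\,e^{h(t)}&+|\gamma|b\int_\tau^t\|X(t,u)\|\,m(u-\tau)\,du\\
&+|\gamma|\varepsilon\Big(n\int_\tau^t\|X(t,u)\|^2m(u-\tau)^2du\Big)^{1/2}.
\end{aligned}
$$

The integrals are absent for $t\le\tau$. The first term collects the initial history, and $c$ does not depend on $t$.

Suppose that $m\le jc\,e^h$ on $[0,j\tau]$. For $t\le(j+1)\tau$, Eq. (9) bounds the last two terms together by $jc\,e^{h(t)-\kappa}|\gamma|c_\mu=jc\,e^{h(t)}$. By induction, $m(t)\le(1+t/\tau)\,c\,e^{h(t)}$. Markov's inequality and the Borel–Cantelli lemma then yield

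$$
\lambda(\gamma)\le\Lambda\big(\ln|\gamma|+\ln c_\mu,\ \mu\big)\qquad\text{for every }\mu>0.\tag{10}
$$

For $\mu=1/\tau$ we have $c_\mu\le(b+\sqrt n)\tau$, and (7) turns (10) into (4).

**Lower bound** ($\varepsilon>0$) — We must exclude cancellations between routes. General anticoncentration bounds for Gaussian polynomials [12] lose too much, because the degree grows with time. We use instead that $\xi$ is affine in the noise of each delay window separately (see Ref. [13] for related multi-affine estimates).

*One window.* Let $\zeta$ be white noise on an interval and $\eta$ a deterministic square-integrable shift. Let $Y(\zeta)=c+T\zeta$ take values in a Hilbert space, with $T$ Hilbert–Schmidt. We claim that

$$
\mathbb E\|Y(\zeta+\eta)\|^{-1/2}\le C_0\,(2+\|\eta\|^2)^{1/4}\big(\mathbb E\|Y(\zeta)\|^2\big)^{-1/4}\tag{11}
$$

with a universal constant $C_0$.

A real Gaussian variable $g$ with $\mathbb Eg^2=1$ and arbitrary mean has a uniformly bounded density on $[-\frac12,\frac12]$. Indeed, either its standard deviation is at least $\frac12$, or its mean exceeds $\sqrt3/2$ in modulus. Hence $\mathbb E|g|^{-1/2}\le C_0$.

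A Gaussian vector with $\mathbb E\|Y\|^2=1$ satisfies $\|Y\|^2=\sum_ip_ig_i^2$, with such variables $g_i$ and weights $p_i\ge0$ summing to one. Convexity of $x^{-1/4}$ gives $\mathbb E\|Y\|^{-1/2}\le C_0$. Finally, $\|c\|\le\|c+T\eta\|+\|\eta\|\|T\|_{\rm HS}$ implies

$$
\mathbb E\|Y(\zeta)\|^2=\|c\|^2+\|T\|_{\rm HS}^2\le(2+\|\eta\|^2)\,\mathbb E\|Y(\zeta+\eta)\|^2 .
$$

This proves (11).

*All windows.* Let $\zeta_i$ be the noise $dW$ on the window $[(i-1)\tau,i\tau)$. Let $Y(\zeta_1,\dots,\zeta_j)$ be the solution of (2) at time $j\tau$ with $B$ replaced by zero. Iterated variation of constants writes $Y$ as a finite sum of multiple integrals whose integration times differ by at least $\tau$. Thus $Y$ is affine in each $\zeta_i$.

The true solution is $\xi(j\tau)=Y(\zeta_1+\eta_1,\dots,\zeta_j+\eta_j)$, where $\eta_i$ is $B/\varepsilon$ on the $i$th window. These shifts obey $\|\eta_i\|^2\le nb^2\tau/\varepsilon^2$. Define

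$$
P_i^2=\mathbb E_{\zeta_1,\dots,\zeta_i}\big|Y(\zeta_1,\dots,\zeta_i,\zeta_{i+1}+\eta_{i+1},\dots,\zeta_j+\eta_j)\big|^2 .
$$

Then $P_0=|\xi(j\tau)|$ and $P_j^2=Q(j\tau)$, where $Q(t)$ is the second moment of the solution with $B=0$. Applying (11) in the Hilbert space of square-integrable functions of $\zeta_1,\dots,\zeta_{i-1}$ gives

$$
\mathbb E_{\zeta_i}P_{i-1}^{-1/2}\le D\,P_i^{-1/2},\qquad D=C_0(2+nb^2\tau/\varepsilon^2)^{1/4}.
$$

Hence $\mathbb E|\xi(j\tau)|^{-1/2}\le D^jQ(j\tau)^{-1/4}$. By Markov's inequality and the Borel–Cantelli lemma, for all large $j$,

$$
\ln|\xi(j\tau)|\ge\tfrac12\ln Q(j\tau)-2j(1+\ln D).\tag{12}
$$

*The best route.* By the Itô isometry,

$$
Q(t)=|X(t,0)\xi(0)|^2+|\gamma|^2\varepsilon^2\int_0^t\|X(t,u)\|_{\rm HS}^2\,Q(u-\tau)\,du .
$$

All terms are nonnegative, so $Q(t')\ge e^{-2a(t'-t)}Q(t)$ for $t'\ge t\ge0$. Restricting the integral to $[u,u+1]$ then gives

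$$
Q(v)\ge|\gamma|^2\varepsilon^2e^{-4a}\,\|X(v,u)\|^2\,Q(u-\tau),\qquad u\ge\tau,\quad v\ge u+1.\tag{13}
$$

Take an optimal route for $S_{\ln|\gamma|,0}(\tau,t)$. It has $k+1\le t/\tau$ segments. To apply (13), we lengthen its short segments by setting

$$
u_0'=\tau,\qquad v_i'=\max(v_i,u_i'+1),\qquad u_{i+1}'=v_i'+\tau .
$$

The lags $d_i=v_i'-v_i$, with $d_{-1}=0$, satisfy $0\le d_i\le d_{i-1}+1$. Moreover,

$$
\ln\|X(v_i',u_i')\|\ge\ln\|X(v_i,u_i)\|-a(2+d_{i-1}-d_i).\tag{14}
$$

Indeed, if $d_i=0$, only the starting point has moved, by $d_{i-1}$. Otherwise the new segment has length $1$ and the old one has length $1+d_{i-1}-d_i$.

The losses in (14) telescope to at most $2a(k+1)$, and the new route ends in $[t,t+t/\tau]$. Let $j\tau$ be the first multiple of $\tau$ beyond $t+t/\tau$. We apply (13) along the new route, starting from $Q(0)>0$, and continue to time $j\tau$. This gives

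$$
\tfrac12\ln Q(j\tau)\ge S_{\ln|\gamma|,0}(\tau,t)-\frac t\tau\big[5a+\ln(1/\varepsilon)\big]-{\rm const},
$$

with a constant independent of $t$.

By (8), the upper growth rate of $S_{\ln|\gamma|,0}(\tau,t)$ is at least $\Lambda(\ln|\gamma|)$. Since $j\tau/t\to1+1/\tau$ and $\Lambda(\ln|\gamma|)\le a$, we obtain

$$
\limsup_{j\to\infty}\frac{\ln Q(j\tau)}{2j\tau}\ge\Lambda(\ln|\gamma|)-\frac{6a+\ln(1/\varepsilon)}\tau .
$$

Together with (12), this proves (5) and completes Theorem 1.

**Consequences** — For stationary ergodic trajectories, $\Lambda$ can be estimated from a single delay window. With $R=\max_{0\le u\le v\le\tau}\ln\|X(v,u)\|$ and $\ln^+=\max(\ln,0)$,

$$
\max\Big\{\lambda_0,\ \frac{\langle\ln^+\|X(\tau,0)\|\rangle}{2\tau}\Big\}\le\Lambda\le\frac{\langle R\rangle}{\tau}.\tag{15}
$$

For the upper bound, note that a route meets each window in at most one interval. Its gain is therefore at most the sum of the values of $R$ over the windows. For the lower bounds, take either the route without jumps, or the route that skips every odd window and traverses an even one exactly when $\|X\|>1$ across it.

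*Strong chaos.* Cutting the window into blocks of length $\ell\le\tau$ gives

$$
\Lambda\le\frac{\langle\ln^+\|X(\ell,0)\|\rangle}{\ell}+\frac{2a\ell}{\tau}.
$$

Suppose that, for some $\ell=o(\tau)$, the difference $\ell^{-1}\ln\|X(\ell,0)\|-\lambda_0$ tends to zero in probability as $\tau\to\infty$. This is automatic if the law of $A$ does not depend on $\tau$. Then $\Lambda-\max(\lambda_0,0)\to0$. With noise satisfying $\ln(1/\varepsilon)=o(\tau)$, Theorem 1 gives

$$
\lambda_{\rm m}-\max(\lambda_0,0)\to0 .
$$

Without noise it gives the corresponding upper bound.

*The transition.* Suppose that $\tau^{-1/2}\ln\|X(\tau,0)\|$ has a nondegenerate centered Gaussian limit and that $\langle R\rangle=O(\sqrt\tau)$. Then (15) gives $\Lambda\asymp\tau^{-1/2}$. Hence $\lambda_{\rm m}\asymp\tau^{-1/2}$ whenever $\ln(1/\varepsilon)=o(\sqrt\tau)$. Under these hypotheses, the law found in Ref. [6] holds in any dimension and for any coupling function.

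*Weak chaos.* To prove Theorem 2, take a grid of spacing $\tau/\lceil\tau\rceil\in[\frac12,1]$, with $t$ on the grid. Rounding all end points of a route down preserves its jumps and its total segment length. It changes each $\ln\|X\|$ by at most $2a$. Put

$$
\mu=\frac{\alpha}{2p},\qquad D_1=\frac{Me^{2pa}}{1-e^{-\alpha/4}},\qquad\kappa_0=-\frac{\ln D_1}p .
$$

We bound the maximum over grid routes by their sum, use (6), and sum a geometric series for each segment length:

$$
\big\langle e^{pS_{\kappa_0,\mu}(0,t)}\big\rangle\le\sum_{k\le t/\tau}e^{p\kappa_0k}D_1^{k+1}\le D_1(1+t/\tau).
$$

Jensen's inequality gives $\Lambda(\kappa_0,\mu)\le0$. By (10) and (7), $\lambda_{\rm m}\le\max(\ln c_\mu-\kappa_0,0)/\tau$, which proves Theorem 2.

Condition (6) includes the uniform contraction assumed in Ref. [3]. By successive conditioning, it also holds if, for some fixed $\ell$, the conditional mean of $\|X(t+\ell,t)\|^p$ given the past never exceeds a constant below one. This allows expanding bursts of unbounded duration.

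**Intermediate chaos** — We prove Theorem 3 by building alternating expansion and damping into an autonomous system. Constants may now depend on the system, but depend on $\tau$ only when written $C_\tau$.

Let $\phi_r$ be the flow of a smooth vector field $f$, with $\|Df\|\le L$, that has a hyperbolic attractor with one-dimensional unstable bundle. An embedded suspension of the Smale–Williams solenoid is an example. Let $\mathcal K$ be the set of pairs $(w,e)$ with $w$ on the attractor and $e$ a unit unstable vector at $w$.

We use the standard properties of the unstable cone field [14]. There are constants $\rho\in(0,\frac12)$, $\nu>0$, $C_1\ge1$, $M_0$ and $r_0$ such that, for $(w,e)$ within distance $\rho$ of $\mathcal K$ and $e_r=D\phi_r(w)e$:

(i) $|e_{r'}|/|e_r|\ge C_1^{-1}\max\{e^{\nu(r'-r)},\|D\phi_{r'-r}(\phi_rw)\|\}$ for $0\le r\le r'$.

(ii) $|\phi_rw|\le M_0$ for $r\ge0$, and $(\phi_rw,e_r/|e_r|)$ is within $\rho/2$ of $\mathcal K$ for $r\ge r_0$.

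Choose $K\ge L+4$ with $4(M_0+C_1)e^{-K/5}\le\rho/2$, and consider

$$
\begin{aligned}
\dot y&=-y-g[y(t-\tau)],\\
\dot q&=-\chi(y)\,q^{1+1/\beta}+K\chi(-y)(1-q),\\
\dot z&=-Kz+Kw(t-\tau),\\
\dot w&=\chi(y)\,q\,f(w)+K\chi(-y)(z-w).
\end{aligned}\tag{16}
$$

For $\beta=0$ we omit the second equation and set $q=1$. The smooth function $g$ satisfies $|g|\le1$ and $g(y)={\rm sign}\,y$ for $|y|\ge\delta$, where $\delta$ is a small absolute constant. The smooth gate $\chi\in[0,1]$ vanishes for $y\le\frac12$ and equals one for $y\ge\frac34$.

In an *active* phase, $\chi(y)>0$ and $w$ follows the chaotic flow. In a *passive* phase, $\chi(-y)>0$, and $w$ is erased and then restored from the delay line through $z$.

We start from the open set of histories with $y<-\delta$, $|y(0)+1|<\delta$ and $\frac12<q(0)<1$, for which $z(0)$ and the history of $w$ lie within $\rho/2$ of a point $w_0$ of the attractor.

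*The clock.* For large $\tau$ there are times $t_0=0<t_1<\dots$ with

$$
t_{k+1}-t_k=\tau+\ln2+O(\delta),\qquad y(t)=(-1)^k\big[1-2e^{-(t-t_k)}\big]+O(\delta)
$$

on $[t_k,t_{k+1}]$. This follows by induction. While the forcing $-g$ is constant, $y$ relaxes exactly exponentially and crosses the band $|y|\le\delta$ once, in a time $O(\delta)$. One delay later the forcing changes sign, also in a time $O(\delta)$. By then $y$ is within $O(e^{-\tau})$ of $\pm1$, so errors do not accumulate.

Each passive phase resets $q$ to a value in $(\frac12,1]$. In an active phase, $q=[q_0^{-1/\beta}+\beta^{-1}\int\chi(y)\,dt]^{-\beta}$, where $q_0$ is its starting value. Hence $w$ advances along $\phi$ by a time

$$
r=\int\chi(y)\,q\,dt\asymp r_\tau,
$$

where $r_\tau=\tau^{1-\beta}$ for $\beta<1$ and $r_\tau=\ln\tau$ for $\beta=1$.

*Restoring the state.* Let $\theta=t-t_k$ with $k$ odd. For small $\delta$, the formula for $y$ shows the following:

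- Both gates are closed for $0.3\le\theta\le1.35$. There $w$ keeps the value $w_*$ reached at the end of the active phase.
- $\chi(y)=0$ for $0.3\le\theta\le\tau+2$.
- $\chi(-y)=1$ for $\tau+0.5\le\theta\le\tau+0.8$.
- $\chi(-y)=0$ from $\theta=\tau+1$ through the next active phase.

Suppose that all earlier values of $|w|$ and $|z|$ are at most $M_0$. This bound persists outside active phases, because both variables only relax toward values that obey it.

The input of $z$ equals $w_*$ for $\tau+0.3\le\theta\le\tau+1.35$. Thus $|z-w_*|\le2M_0e^{-K/5}$ for $\tau+0.5\le\theta\le\tau+1$. Relaxation toward $z$ then gives $|w-w_*|\le4M_0e^{-K/5}$ from $\theta=\tau+0.8$ until the next active phase begins.

*Growth of a perturbation.* Take a solution of the variational equation with $\delta y=\delta q=0$. Let its history $\delta z=\delta w$ be a constant unit unstable vector at $w_0$. Outside active phases, $(\delta z,\delta w)$ obeys the same linear equations as $(z,w)$.

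Let $N$ be the value of $|\delta w|$ at the end of an active phase. We claim that, at that moment, $(w,\delta w/N)$ is within $\rho/2$ of $\mathcal K$ and all earlier $|\delta w|,|\delta z|$ are at most $C_1N$. For large $\tau$, properties (i) and (ii) give this for the first phase.

If the claim holds for one phase, the restoring estimate applies to the perturbation with $C_1N$ in place of $M_0$. The next phase therefore starts with $(w,\delta w/N)$ within

$$
\rho/2+4(M_0+C_1)e^{-K/5}\le\rho
$$

of $\mathcal K$. By (i), it ends with $N'\ge(1-\rho)C_1^{-1}e^{\nu r}N\ge N$, and $|\delta w|\le C_1N'$ throughout. Property (ii) closes the induction, including the bound $M_0$.

Let $\Phi(t)$ be the growth of $\ln|\delta w|$ accumulated during active phases up to time $t$, and put $\Gamma=\limsup\Phi(t)/t$. Each active phase contributes between $\nu r-\ln C_1$ and $Lr$, so $\Gamma\asymp r_\tau/\tau$. Each passive phase changes $\ln|\delta w|$ by a bounded net amount. Hence $\lambda_{\rm m}\ge\Gamma-C/\tau$.

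For the opposite bound, note that $A$ is block triangular in the order $(y,q,z,w)$, with bounded entries. The diagonal propagators of $y,q,z$ have norm at most one. Within a delay window, (i) bounds that of $w$ by $Ce^{\Phi(v)-\Phi(u)}$ and also gives $\Phi(v)-\Phi(u)\ge-C$.

Variation of constants contributes at most a factor $C\tau^3$. The value of $R$ on a window thus exceeds the increment of $\Phi$ by at most $C\ln\tau$. Summing over windows and using (4), we find

$$
\Gamma-\frac C\tau\le\lambda_{\rm m}\le\Lambda+\frac{\ln\tau+C}\tau\le\Gamma+\frac{C\ln\tau}\tau .
$$

This gives the stated scaling of $\lambda_{\rm m}$ and its agreement with $\Lambda$.

*The instantaneous exponent.* The diagonal propagator of $y$ is $e^{-(v-u)}$. Those of $q$ and $z$ decay faster, up to a factor $C_\tau$. That of $w$ is a product of matrices $D\phi$ and the scalar $\exp[-K\int\chi(-y)\,dt]$. Its norm is therefore at most

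$$
C_\tau\exp\Big\{\Phi(v)-\Phi(u)-\big[\tfrac K2-O(\tau^{-1})\big](v-u)\Big\}.\tag{17}
$$

On each period, $\Phi$ grows at a mean rate of at most $L/2+O(\tau^{-1})$. Since $K\ge L+4$, we obtain $e^{-t}\le\|X(t,0)\|\le C_\tau(1+t)^3e^{-t}$, and so $\lambda_0=-1$.

For the remaining assertion, take $\beta=0$, keep $K$, and replace $f$ by $\omega f$ with $\omega\nu\ge K+4$. This replaces $\nu$ by $\omega\nu$ and leaves $\rho,C_1,M_0$ unchanged, so the estimates for $\lambda_{\rm m}$ still hold.

An undelayed perturbation of $w$ alone keeps its direction through each passive phase. It therefore starts every active phase within $\rho$ of $\mathcal K$ after normalization, and (i) gives

$$
\lambda_0\ge\frac{\omega\nu-K}{2}-O(\tau^{-1})\ge1 .
$$

Now $\Phi(u)-Ku/2$ is bounded below, so (17) and variation of constants give $\lambda_0\le\Gamma-K/2+O(\tau^{-1})$. Hence $\lambda_{\rm m}-\lambda_0\ge K/2-O(\tau^{-1})\ge1$. This completes Theorem 3.

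The step of Ref. [3] that fails in these examples is the assumption that the prefactor in the propagator bound is independent of $\tau$. The two-replica test proposed there measures the sign of $\lambda_0$. It would thus report weak chaos for the first system with $\beta=0$, although $\lambda_{\rm m}$ is of order one.

**Synchronization** — Let $\varepsilon>0$, and let $\gamma_{\max}\neq0$ be the transversal eigenvalue of $G$ of largest modulus. Put

$$
E=\frac{\ln\tau+2\ln(1/\varepsilon)+C}{\tau}.
$$

Since $\Lambda(\kappa)$ is nondecreasing, Theorem 1 shows that synchronization is linearly stable if $\Lambda(\ln|\gamma_{\max}|)<-E$ and unstable if $\Lambda(\ln|\gamma_{\max}|)>E$. A zero eigenvalue has exponent $\lambda_0\le\Lambda(\kappa)$ and changes neither conclusion.

The same inequality $\lambda_0\le\Lambda(\kappa)$ shows that no network synchronizes when $\lambda_0>E$. Moreover, (7) gives $\Lambda(\kappa)\ge\Lambda+\kappa/\tau$ for $\kappa\le0$, so stability requires

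$$
|\gamma_{\max}|\le C\,\tau^{3/2}\varepsilon^{-2}\,e^{-\lambda_{\rm m}\tau}.
$$

The eigenvalue-gap condition of Ref. [3] is therefore necessary up to a polynomial factor in every regime, including intermediate chaos.

The type of chaos in a delay system is set by the expansion available along routes that may skip whole delay intervals. When finite-time exponents self-average on scales shorter than the delay, this reduces to the known classification by $\lambda_0$. Otherwise every power law between the strong and weak scalings can occur.

Three questions remain open. Our general lower bound uses the noise in (1), and a deterministic version would need another nondegeneracy condition. The error in Theorem 1 does not resolve the limit of $\lambda_{\rm m}\tau$ in weak chaos or the exponentially small corrections reported in strong chaos. Finally, system (16) is a construction, and we have not shown that intermediate chaos is typical or that it occurs in laser models.

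---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[2] V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010); M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. **43**, 788 (2011); J. Sieber, M. Wolfrum, M. Lichtner, and S. Yanchuk, Discrete Contin. Dyn. Syst. **33**, 3109 (2013).

[3] S. Heiligenthal, T. Dahms, S. Yanchuk, T. Jüngling, V. Flunkert, I. Kanter, E. Schöll, and W. Kinzel, Phys. Rev. Lett. **107**, 234102 (2011).

[4] S. Lepri, G. Giacomelli, A. Politi, and F. T. Arecchi, Physica D **70**, 235 (1994).

[5] S. Heiligenthal *et al.*, arXiv:1210.1887; O. D'Huys *et al.*, arXiv:1302.7277.

[6] T. Jüngling and W. Kinzel, arXiv:1210.3528; T. Jüngling, O. D'Huys, and W. Kinzel, Phys. Rev. E **91**, 062918 (2015).

[7] A. Pikovsky and A. Politi, Nonlinearity **11**, 1049 (1998); D. Pazó and J. M. López, Phys. Rev. E **82**, 056201 (2010).

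[8] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[9] V. M. Millionshchikov, Sibirsk. Mat. Zh. **10**, 99 (1969).

[10] P. Baxendale and T. E. Harris, Ann. Probab. **14**, 1155 (1986).

[11] J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[12] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[13] E. Abakumov, O. Friedland, and Y. Yomdin, arXiv:2609.19473.

[14] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
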